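\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unique Continuation for Higher Order Parabolic Equations]{Unique Continuation and Nodal Sets for Parabolic Equations of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that both forms of strong unique continuation fail for $\partial_tu+(-\Delta)^mu=Vu$ with a smooth real potential, for every $m\geq2$. A solution can have nonempty compact support at one time, and when $m$ is even its nodal set at that time can be any compact set. In space dimension at least two, a solution can also vanish to infinite order along the whole time axis. We find the fastest possible rate of such vanishing: it is $\exp(-C|x|^{-\alpha})$ with $\alpha=1/\sin(\frac{\pi}{2m})-1$. For $m\geq3$, the solutions attaining this rate have nodal sets of locally infinite measure at every time.
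\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $m\geq1$ and set $L=\partial_t+(-\Delta)^m$. We consider solutions of
\begin{equation}\label{eq:ineq}
|Lu|\leq M\sum_{|\gamma|\leq m}|\partial_x^\gamma u|\qquad\text{in }\Omega\times I,
\end{equation}
where $\Omega\subseteq\R^n$ is open and connected and $I$ is an interval. Solutions are taken in $H^{2m,1}_{\rm loc}$, which means that $\partial_tu$ and the spatial derivatives of order at most $2m$ are locally square integrable. When $m=2$, the difference of two smooth solutions of the Cahn--Hilliard, Kuramoto--Sivashinsky or Swift--Hohenberg equation locally satisfies \eqref{eq:ineq}.

Strong unique continuation has two standard formulations for parabolic equations.
\begin{itemize}
\item[(S)] \emph{Space-like:} if $u(\cdot,t_0)$ vanishes to infinite order at a point of $\Omega$, then $u(\cdot,t_0)\equiv0$.
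\item[(T)] \emph{Time-like:} if $\|u\|_{L^2(B(x_0,r)\times I)}=O(r^k)$ as $r\to0$ for every $k$, then $u\equiv0$.
\end{itemize}
They are the starting point for estimates on the nodal sets
\[
Z_t(u)=\{x\in\Omega: u(x,t)=0\}.
\]
This paper decides (S) and (T) for equations of higher order with smooth coefficients. Both are false. Property (S) fails even if $u(\cdot,t_0)$ vanishes on an open set. Property (T) becomes true when powers of $r$ are replaced by a stretched exponential, and we determine the exact exponent. The theorems are stated in Section \ref{sec:results}, and the methods are described in Section \ref{sec:outline}.

\subsection{Background}
Both properties hold when $m=1$, also for variable leading coefficients under suitable regularity assumptions. For (S) we refer to \cite{Poo96,EF03,Fer03,AV04,KT09}, and for (T) to \cite{Lin90,Ves03}. A counterpart of (S) at infinity, proposed by Landis and Oleinik \cite{LO74}, was proved in \cite{EKPV06}: a nontrivial bounded solution on $\R^n$ cannot decay faster than every Gaussian at its final time. Measure estimates for nodal sets were obtained by Han and Lin \cite{HL94} and by Huang and Jiang \cite{HJ24}. In particular, $Z_t(u)$ has locally finite $\cH^{n-1}$ measure unless $u(\cdot,t)\equiv0$.

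Less is known for $m\geq2$. Continuation from open subsets of space-time follows from Carleman estimates; see \cite{SS87,GK19} for the fourth order case. The elliptic operator $\Delta^m+V$ has the strong unique continuation property \cite{CG99}. For parabolic equations with analytic coefficients, solutions are analytic in space. In that setting Kukavica \cite{Kuk95} estimated the measure of level sets, and Escauriaza, Montaner and Zhang \cite{EMZ17} proved observability from measurable sets. Ignatova and Kukavica \cite{IK10} went beyond analyticity, proving doubling estimates and bounds on the number of zeros for higher order equations with coefficients in certain Gevrey classes. To our knowledge, it has remained open whether (S), (T), or the local finiteness of nodal measure holds when the lower order coefficients are only bounded, or only smooth.

\subsection{Main results}\label{sec:results}
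From now on $m\geq2$. In all of our examples the solution and the potential are real and smooth.

\subsubsection{Vanishing on a time slice}
The first result disproves (S) in every order and dimension. It also disproves the higher order analog of the Landis--Oleinik statement.

\begin{theorem}\label{thm:support}
Let $m\geq2$ and $n\geq1$. There are $T>0$ and real functions $u,V\in C^\infty(\R^n\times[-T,0])$, decaying with all derivatives faster than any power of $|x|$, such that $Lu=Vu$ and
\[
\supp u(\cdot,0)=\overline{B}(0,1).
\]
\end{theorem}

For even $m$, and in particular in order four, the nodal set at one time can be prescribed.

\begin{theorem}\label{thm:prescribed}
Let $m$ be even, $n\geq1$, and let $K\subset\R^n$ be compact. There are real functions $u,V\in C^\infty(\R^n\times(-\infty,0])$, with $u-1$ and $V$ compactly supported, such that $Lu=Vu$, $u\geq0$, and
\[
\{u=0\}=K\times\{0\}.
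\]
\end{theorem}

\begin{remark}
It is not important that $t=0$ is the final time. One can extend $V$ smoothly to $t>0$ and continue $u$ by solving the Cauchy problem.
\end{remark}

The same behavior occurs for a fixed semilinear equation with a smooth force.

\begin{corollary}\label{cor:nonlinear}
For every compact $K\subset\R^n$, there are a bounded smooth function $f$ and two bounded smooth solutions $v_\pm$ of
\[
\partial_tv+\Delta^2v=v-v^3+f\qquad\text{on }\R^n\times[-1,0]
\]
such that $\{v_+=v_-\}=K\times\{0\}$.
\end{corollary}

\subsubsection{Vanishing along the time axis}
Set
\begin{equation}\label{eq:alpha}
\vartheta=\frac{\pi}{2m},\qquad \alpha=\frac1{\sin\vartheta}-1.
\end{equation}
Thus $\alpha=\sqrt2-1$ for $m=2$ and $\alpha=1$ for $m=3$. Every nontrivial solution obeys the following lower bound.

\begin{theorem}\label{thm:lower}
Let $m,n\geq2$, and let $u\not\equiv0$ satisfy \eqref{eq:ineq}. For each $x_0\in\Omega$ there is $C<\infty$ such that, for all sufficiently small $r>0$,
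\begin{equation}\label{eq:lower}
\|u\|_{L^2(B(x_0,r)\times I)}\geq\exp(-Cr^{-\alpha}).
\end{equation}
\end{theorem}

This rate is attained, so (T) fails and Theorem \ref{thm:lower} is optimal.

\begin{theorem}\label{thm:axis}
Let $m,n\geq2$. There are real functions $u,V\in C^\infty(\R^n\times\R)$, with $V$ and all of its derivatives bounded, such that $Lu=Vu$ and the following hold.
\begin{enumerate}
\item For every $t\in\R$ we have $u(\cdot,t)\not\equiv0$, and there are constants $c,C>0$ independent of $t$ with
\[
|u(x,t)|\leq C\exp(-c|x|^{-\alpha})\qquad\text{for }0<|x|\leq1.
\]
\item If $m\geq3$, then $\cH^{n-1}(Z_t(u)\cap B(0,r))=\infty$ for every $t\in\R$ and every $r>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $n\geq2$, Theorems \ref{thm:prescribed} and \ref{thm:axis} show that local finiteness of the nodal measure fails for every $m\geq2$, and that for $m\geq3$ it cannot be recovered by discarding a set of times. We do not know whether it holds at almost every time when $m=2$. We also leave open whether Theorem \ref{thm:prescribed} has an analog for odd $m$.
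\end{remark}

\subsection{Outline of the proof}\label{sec:outline}
Theorem \ref{thm:support} rests on a feature that the heat operator lacks. When $m=2$ and $n=1$, the real exponentials $e^{-bx-b^4t}$, $b>0$, are solutions which decay in time. For $x>0$ and $t<0$ their lower envelope is $\exp(-cx^{4/3}|t|^{-1/3})$, which vanishes to infinite order at $t=0$. We realize envelopes of this kind by integrating exact solutions over a short complex segment through a saddle point. The only errors come from the endpoints of the segment, and they are far smaller than the integral. For odd $m$ the exponentials have to oscillate, and a division lemma (Lemma \ref{lem:division}) converts the errors into a real potential across the zeros. For even $m$ the resulting solutions are nonnegative, and superposing infinitely many of them gives Theorem \ref{thm:prescribed}.

For Theorems \ref{thm:lower} and \ref{thm:axis} we take the Fourier transform in time. Then $L$ splits into $m$ operators $-\Delta-\zeta$ with $|\arg\zeta|\geq\vartheta$. The frequency of a separated solution of $(\Delta+\zeta)f=0$, that is, its growth exponent in $|x|$, is not monotone when $\Re\zeta>0$. To leading order it can increase toward the origin, but no faster than $|x|^{-\alpha}$ (Lemma \ref{lem:frequency}). This inequality yields a Carleman estimate uniform in $\zeta$. We localize in time with a cutoff of the kind used by Vessella \cite{Ves03}.

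Equality in the frequency inequality holds at one radius for each mode with $\arg\zeta=\vartheta$. We prove Theorem \ref{thm:axis} by using each such mode only near its own radius. Patching together a sequence of modes is the classical method for counterexamples to uniqueness; see \cite{Pli61,Hor75,Mes92}. The failure of strong uniqueness for elliptic operators with complex principal part \cite{Ali80,CGT06} is a related phenomenon. Here the operator is real, and the complex parameter is supplied by oscillation in time.

\subsection*{Notation}
We write $r=|x|$ unless $r$ denotes the radius of a ball. The symbol $\nabla$ is the spatial gradient, $\partial_x^\gamma$ is a spatial derivative, and $\partial^\gamma$ is a derivative in space and time. A function is \emph{flat} on a set if it vanishes there with all derivatives. The positive constants $c$ and $C$ may depend on $m$ and $n$ and may change between occurrences.

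\section{Absorbing Errors into a Potential}

Both of our constructions first produce a real function $u$ for which $Lu$ is very small compared with the local amplitude of $u$. In this section we turn such a function into an exact solution of $Lu=Vu$.

\begin{definition}
Let $D$ be a relatively open subset of $\R^n\times\R$ or of $\R^n\times(-\infty,0]$, and let $\lambda\geq1$ and $A>0$ be functions on $D$. For $f\in C^\infty(D)$ we write
\begin{itemize}
\item $f\in\cT(A)$ if for each $\gamma$ there is $C$ such that $|\partial^\gamma f|\leq C\lambda^CA$;
\item $f\in\cR(A)$ if for each $\gamma$ and $k$ there is $C$ such that $|\partial^\gamma f|\leq C\lambda^{-k}A$.
\end{itemize}
\end{definition}

Both classes are closed under differentiation. The product and chain rules give
\[
\cT(A)\cT(B)\subseteq\cT(AB),\qquad\cT(A)\cR(B)\subseteq\cR(AB),
\]
and show that $1/f\in\cT(1/A)$ whenever $f\in\cT(A)$ and $|f|\geq cA$.

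\begin{lemma}[Division]\label{lem:division}
Suppose $u\in\cT(A)$ is real, $Lu\in\cR(A)$, and $u^2+|\nabla u|^2\geq cA^2$. Then there is $\lambda_0$ with the following property. On any relatively open subset of $D$ where $\lambda\geq\lambda_0$, there are real functions $\kappa,V\in\cR(1)$, supported in $\supp Lu$, such that $|\kappa|\leq\frac12$ and
\[
L\big((1+\kappa)u\big)=V(1+\kappa)u.
\]
If $u$ is radial in $x$, then so is $\kappa$.
\end{lemma}

\begin{proof}
Put $G=u^2+|\nabla u|^2$ and
\[
h=\frac{(-1)^{m+1}Lu}{(2m)!\,G^m}\in\cR(A^{1-2m}),\qquad\kappa=hu^{2m-1}\in\cR(1).
\]
Expand $L(hu^{2m})$ by the product rule. A term contains an undifferentiated factor $u$ unless each of the $2m$ factors receives exactly one spatial derivative. Hence
\[
L(hu^{2m})=(-1)^m(2m)!\,h|\nabla u|^{2m}+uR,
\]
where $R$ is a sum of products of one derivative of $h$ and $2m-1$ derivatives of $u$, possibly of order zero. In particular $R\in\cR(1)$. Since $G-|\nabla u|^2=u^2$, we obtain
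\[
L\big((1+\kappa)u\big)=\frac{G^m-|\nabla u|^{2m}}{G^m}Lu+uR=u\widetilde V,
\qquad
\widetilde V=\frac{u\,Lu}{G^m}\sum_{i=0}^{m-1}G^i|\nabla u|^{2(m-1-i)}+R.
\]
Here $\widetilde V\in\cR(1)$. Choose $\lambda_0$ so that $|\kappa|\leq\frac12$ where $\lambda\geq\lambda_0$, and set $V=\widetilde V/(1+\kappa)$.
\end{proof}

\section{Solutions Vanishing on a Time Slice}

In this section we prove Theorems \ref{thm:support} and \ref{thm:prescribed} and Corollary \ref{cor:nonlinear}. We write
\[
\Sigma=\{(x,0):|x|\geq1\}.
\]

\subsection{A saddle point integral}
Let $\beta=1$ if $m$ is even, and $\beta=e^{i\pi/(2m-1)}$ if $m$ is odd. In both cases
\begin{equation}\label{eq:beta}
(-1)^m\beta^{2m}=\beta,\qquad|\arg\beta|\leq\pi/5.
\end{equation}
This is where we use $m\geq2$; for $m=1$ the equation forces $\beta=-1$.

Let $\Phi(z)=\sqrt{2/\pi}\,z^{1-n/2}K_{n/2-1}(z)$, where $K_\nu$ is the modified Bessel function. Then $\Delta\,\Phi(a|x|)=a^2\Phi(a|x|)$ for $x\neq0$ and $\Re a>0$. By \cite[\S7.23]{Wat44} and Cauchy's estimates, for each $k\geq0$,
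\begin{equation}\label{eq:bessel}
\Phi^{(k)}(z)=(-1)^kz^{-\frac{n-1}2}e^{-z}\big(1+O(|z|^{-1})\big)\qquad\text{as }|z|\to\infty,\ |\arg z|\leq\pi/3.
\end{equation}
For $|\arg b|\leq\pi/10$ define
\[
E(b)=E(b;x,t)=\Phi(\beta br)\exp\big(\beta(b-b^{2m}t-\sqrt b)\big).
\]
This function is holomorphic in $b$, and $LE=0$ for $x\neq0$ by \eqref{eq:beta}. According to \eqref{eq:bessel}, its exponential part is $e^{\beta S(b)}$, where for $t\leq0$
\[
S(b)=(1-r)b+b^{2m}|t|-\sqrt b.
\]

For $d\in(0,\frac12)$ let
\[
D=\{(x,t): r>1-d,\ -d<t\leq0\}\setminus\Sigma.
\]
At each point of $D$, the function $S$ is strictly convex on $(0,\infty)$, and $S'$ is negative near $0$ and positive near $\infty$. Its critical point $\lambda=\lambda(x,t)$ is smooth on $D$ and is determined by
\begin{equation}\label{eq:saddle}
r-1=2m\lambda^{2m-1}|t|-\tfrac12\lambda^{-1/2}.
\end{equation}
From \eqref{eq:saddle} we see that $\inf_D\lambda\to\infty$ as $d\to0$, and that $\lambda\to\infty$ as $(x,t)$ approaches $\Sigma$. We take $d$ so small that $\lambda\geq1$. Then \eqref{eq:saddle} also gives
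\begin{equation}\label{eq:lambdabounds}
r\leq C\lambda^{2m-1},\qquad\lambda\leq\frac r{|t|}\ \text{ if }t<0,\qquad\lambda\leq(1-r)^{-2}\ \text{ if }r<1,
\end{equation}
as well as
\begin{equation}\label{eq:Svalues}
S(\lambda)=-(2m-1)\lambda^{2m}|t|-\tfrac12\sqrt\lambda,\qquad
\Gamma:=\lambda^2S''(\lambda)=2m(2m-1)\lambda^{2m}|t|+\tfrac14\sqrt\lambda.
\end{equation}
In particular $\frac14\sqrt\lambda\leq\Gamma\leq C\lambda^{2m}$, and implicit differentiation shows that $\lambda\in\cT(1)$.

Taylor's formula gives $S(\lambda(1+z))=S(\lambda)+\frac12\Gamma z^2+O(\Gamma|z|^3)$ for $|z|\leq\frac12$. Put $b(y)=\lambda(1+i\beta^{-1/2}y)$. We can fix $\eta\in(0,\frac1{10})$, depending only on $m$, such that for real $|y|\leq\eta$
\begin{equation}\label{eq:descent}
\beta S(b(y))=\beta S(\lambda)-\tfrac12\Gamma y^2+O(\Gamma|y|^3),\qquad
\Re\big(\beta S(b(y))\big)\leq\Re\big(\beta S(\lambda)\big)-\tfrac14\Gamma y^2.
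\end{equation}
Define
\[
w(x,t)=\lambda\int_{-\eta}^{\eta}E(b(y);x,t)\,dy,\qquad A=\lambda\Gamma^{-1/2}|E(\lambda)|.
\]

\begin{lemma}\label{lem:saddle}
If $d$ is small, then on $D$ we have
\[
w\in\cT(A),\qquad Lw\in\cR(A),\qquad A\leq Ce^{-c\sqrt\lambda},\qquad(\Re w)^2+|\nabla\Re w|^2\geq cA^2.
\]
If $m$ is even, then also $\Re w\geq cA$.
\end{lemma}

\begin{proof}
The bound for $A$ follows from \eqref{eq:bessel}, \eqref{eq:Svalues} and $\Re\beta>0$. By \eqref{eq:bessel},
\begin{equation}\label{eq:ratio}
\frac{E(b(y))}{E(\lambda)}=(1+i\beta^{-1/2}y)^{-\frac{n-1}2}\,e^{\beta(S(b(y))-S(\lambda))}\big(1+O(\lambda^{-1})\big).
\end{equation}
Together with \eqref{eq:bessel}, \eqref{eq:lambdabounds} and \eqref{eq:descent}, this shows that each derivative of $E$ in $(b,x,t)$, evaluated at $b(y)$, is bounded by $C\lambda^CAe^{-\Gamma y^2/4}$.

Up to a constant factor, $w$ is the contour integral of $E(b)\,db$ from $b(-\eta)$ to $b(\eta)$. Therefore
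\[
\partial^\gamma w=\lambda\int_{-\eta}^\eta(\partial^\gamma E)(b(y);x,t)\,dy+R_\gamma,
\]
where $R_\gamma$ is a sum of products of one derivative of $E$ at $b(\pm\eta)$ with derivatives of $\lambda$. Since $\Gamma\geq\frac14\sqrt\lambda$, we have $R_\gamma\in\cR(A)$. It follows that $w\in\cT(A)$. Because $LE=0$, it also follows that $Lw\in\cR(A)$.

Now substitute $y=Y/\sqrt\Gamma$ and use \eqref{eq:descent}, \eqref{eq:ratio} and dominated convergence. Since $\partial_rE=-\beta bE\,(1+O(\lambda^{-1}))$ on the contour, we get
\[
w=\lambda\sqrt{2\pi/\Gamma}\,E(\lambda)(1+o(1)),\qquad\partial_rw=-\beta\lambda w\,(1+o(1)),
\]
uniformly as $\lambda\to\infty$. If $m$ is even, then $E(\lambda)>0$, so $\Re w\geq cA$ for small $d$. If $m$ is odd, then $\beta\notin\R$, so $|\Re w|+|\Re(\beta w)|\geq c|w|$. Hence $|\Re w|+\lambda^{-1}|\partial_r\Re w|\geq cA$ for small $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
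Decrease $d$ so that Lemma \ref{lem:division} applies to $\Re w$ on all of $D$. We obtain a radial function $u_1=(1+\kappa)\Re w$ with $Lu_1=V_1u_1$. By Lemma \ref{lem:saddle}, both $u_1$ and $V_1$ belong to $\cR(1)$. Since $\lambda\to\infty$ at $\Sigma$, they extend smoothly to $D\cup\Sigma$ and are flat on $\Sigma$. By \eqref{eq:lambdabounds}, they decay rapidly in $x$ with all derivatives.

The zeros of $r\mapsto u_1(r,0)$ in $(1-d,1)$ are simple, by Lemma \ref{lem:saddle}. After changing the sign of $u_1$ if necessary, we can choose $1-d<r_1<r_2<1$ and $T\in(0,d)$ such that $u_1>0$ for $r_1\leq r\leq r_2$ and $-T\leq t\leq0$. Let $\xi$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $r\leq r_1$ and supported in $\{r<r_2\}$. Set
\[
u=\xi+(1-\xi)u_1.
\]
Then $u>0$ for $r\leq r_2$. Define $V=Lu/u$ there and $V=V_1$ for $r\geq r_2$. These functions have the required properties.
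\end{proof}

\subsection{Prescribing the nodal set}
We now assume that $m$ is even. Rescaling the solution above to a small ball makes the potential large. To compensate, we first arrange that the potential is flat on the entire slice $t=0$.

\begin{lemma}\label{lem:atom}
There are $T\in(0,1)$ and smooth real functions $U,V_*$ on $\R^n\times[-T,0]$ such that $LU=V_*U$, $U=0$ on $\Sigma$, and $U>0$ off $\Sigma$. Moreover, for all $\gamma$ and $k$ there is $C$ such that, for $t<0$,
\begin{equation}\label{eq:atom}
|\partial^\gamma U|\leq C\Big(\frac{1+r}{|t|}\Big)^CU,\qquad|\partial^\gamma V_*|\leq C|t|^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $u,V,T$ be as in the preceding proof. Since $\Re w\geq cA$, we have $u>0$ off $\Sigma$, and $|\partial^\gamma u|\leq C\lambda^Cu$ for $r\geq r_2$. By \eqref{eq:lambdabounds}, $u$ satisfies the first bound in \eqref{eq:atom}, and also
\begin{equation}\label{eq:edge}
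|\partial^\gamma u|\leq C(1-r)^{-C}u\qquad\text{for }r<1.
\end{equation}

Let $\psi$ be smooth on $\R^n\times[-T,0]$ and zero for $r\geq1$. Then
\[
L\big((1+\psi)u\big)=\big(\partial_t\psi+V(1+\psi)+P\psi\big)u,
\]
where $P$ is a spatial differential operator whose coefficients are linear combinations of the quotients $\partial_x^\gamma u/u$. All derivatives of $\psi$ vanish to infinite order at $r=1$. Hence \eqref{eq:edge} shows that $P\psi$ is again smooth and zero for $r\geq1$.

We prescribe $\psi_k=\partial_t^k\psi(\cdot,0)$ recursively by
\[
\psi_0=0,\qquad\psi_{k+1}=-\partial_t^k\big(V(1+\psi)+P\psi\big)\big|_{t=0}.
\]
The right-hand side involves only $\psi_0,\dots,\psi_k$. Since $V$ is flat on $\Sigma$, induction and \eqref{eq:edge} show that each $\psi_k$ is smooth and supported in $\overline B(0,1)$. Borel's lemma provides a smooth $\psi$ with these derivatives which vanishes for $r\geq1$. Decrease $T$ so that $|\psi|\leq\frac12$, and put
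\[
U=(1+\psi)u,\qquad V_*=\frac{\partial_t\psi+V(1+\psi)+P\psi}{1+\psi}.
\]
The function $V_*$ has bounded derivatives of all orders and is flat on $\{t=0\}$. This gives \eqref{eq:atom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribed}]
Choose an open ball $B\supset K$ and put $\mathcal Q=\overline B\times[-T,0]$. Let $U_0$ be a spatial translate of $U$ which vanishes on $\overline B\times\{0\}$. Cover $\overline B\setminus K$ by balls $B(x_j,\rho_j)$, $j\geq1$, which are disjoint from $K$ and have $x_j\in\overline B$ and $\rho_j\leq1$. Set
\[
U_j(x,t)=U\Big(\frac{x-x_j}{\rho_j},\frac t{\rho_j^{2m}}\Big),\qquad T_j=T\rho_j^{4m}.
\]
If $-T_j\leq t<0$, then $\rho_j^{2m}\geq|t|^{1/2}$. Thus \eqref{eq:atom} implies that on $\overline B\times[-T_j,0)$
\begin{equation}\label{eq:uniform}
|\partial^\gamma U_j|\leq C|t|^{-C}U_j,\qquad|\partial^\gamma LU_j|\leq C|t|^kU_j,
\end{equation}
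for all $\gamma$ and $k$, with constants independent of $j$. The same bounds hold for $U_0$ on $\overline B\times[-T,0)$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[-\frac12,\infty)$. Let $v_j=c_j\chi(t/T_j)U_j$, where $c_j>0$ is so small that
\[
\|v_j\|_{C^j(\mathcal Q)}\leq2^{-j},\qquad c_jU_j\leq2^{-j}e^{-1/T_j}U_0\quad\text{on }\overline B\times[-T_j,-T_j/2].
\]
This is possible because $U_0>0$ for $t<0$. Then $v=U_0+\sum_jv_j$ is smooth and nonnegative on $\mathcal Q$, and its zero set is $K\times\{0\}$.

For $-T_j/2\leq t<0$ we have $v_j=c_jU_j$, so $v_j$ satisfies the bounds \eqref{eq:uniform}. For $t\leq-T_j/2$, the choice of $c_j$ gives
\[
|\partial^\gamma v_j|\leq C2^{-j}|t|^{-C}e^{-1/(2|t|)}U_0.
\]
Summing over $j$, we find that $v\in\cT(v)$ and $Lv\in\cR(v)$ on $B\times(-T,0)$, now with $\lambda=1/|t|$. Hence $Lv/v\in\cR(1)$, and this quotient extends smoothly by zero to $t=0$.

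Finally, let $\xi$ be a smooth function with values in $[0,1]$, compactly supported in $B\times(-T,0]$ and equal to $1$ near $K\times\{0\}$. Put $u=\xi v+1-\xi$. Then $u>0$ off $K\times\{0\}$, and $V=Lu/u$ agrees with $Lv/v$ near that set. Thus $V$ extends to a smooth, compactly supported function with $Lu=Vu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonlinear}]
Take $u,V$ from Theorem \ref{thm:prescribed} with $m=2$. Let $a=\sup|V|$ and $z=ce^{-at}u$, with $c>0$ so small that $z\leq1$ on $\R^n\times[-1,0]$. Put
\[
v_\pm=\Big(\frac{1+a-V-z^2/4}3\Big)^{1/2}\pm\frac z2.
\]
Then $(v_+-v_+^3)-(v_--v_-^3)=(V-a)z=Lz$. Hence $f=Lv_\pm-v_\pm+v_\pm^3$ does not depend on the sign.
\end{proof}

\section{Frequency and Carleman Estimates}

In this section we prove Theorem \ref{thm:lower}. We use the variable $s=-\log r$. The functions
\begin{equation}\label{eq:weights}
\delta(s)=e^{-\alpha s/10},\qquad N_\pm(s)=\exp\Big(\alpha s\mp\frac{10}\alpha\delta(s)\Big),\qquad\varphi_\pm(s)=\int_0^sN_\pm(\sigma)\,d\sigma
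\end{equation}
satisfy, for $s\geq0$,
\begin{equation}\label{eq:weightprops}
N_\pm'=(\alpha\pm\delta)N_\pm,\qquad ce^{\alpha s}\leq N_\pm\leq Ce^{\alpha s},\qquad0\leq\varphi_\pm\leq Ce^{\alpha s}.
\end{equation}
The upper sign is used here, and the lower sign in Section \ref{sec:axis}.

\subsection{The frequency inequality}
Let $Y$ be a spherical harmonic of degree $k$, and let $\nu=k+\frac{n-2}2$. Then
\begin{equation}\label{eq:separate}
r^2(\Delta+\zeta)\big(r^{-\frac{n-2}2}g(s)Y\big)=r^{-\frac{n-2}2}(g''-Qg)Y,\qquad Q(s)=\nu^2-\zeta e^{-2s}.
\end{equation}
When $|Q|$ is large, a solution of $g''=Qg$ which decreases toward the origin has $-(\log|g|)'$ close to $\Re\sqrt Q$. We therefore regard $\Re\sqrt Q$ as the frequency of the mode. The next lemma is the source of the exponent $\alpha$.

\begin{lemma}\label{lem:frequency}
Let $\nu\geq0$ and $\zeta\in\C\setminus\{0\}$, with $|\arg\zeta|\geq\vartheta$. Let $q$ be the principal square root of $Q$. Then
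\begin{equation}\label{eq:qsize}
|q|^2\geq\sin\vartheta\,\max\{\nu^2,|\zeta|e^{-2s}\},\qquad\Re q\geq|q|\sin(\vartheta/2),
\end{equation}
and
\begin{equation}\label{eq:frequency}
(\Re q)'=\Big(\frac{\nu^2}{|q|^2}-1\Big)\Re q\leq\alpha\Re q.
\end{equation}
Moreover, $\mu=q'/(2q)$ and $\mu'$ are bounded by a constant depending only on $\vartheta$.
\end{lemma}

\begin{proof}
The numbers $\nu^2$ and $\zeta e^{-2s}$ lie on rays which make an angle of at least $\vartheta$. This gives the first inequality in \eqref{eq:qsize}. Since $Q$ is a nonnegative combination of $1$ and $-\zeta$, we have $|\arg Q|\leq\pi-\vartheta$, which gives the second. Next, $Q'=2(\nu^2-Q)$, so $q'=\nu^2/q-q$. Taking real parts and using \eqref{eq:qsize} and \eqref{eq:alpha} yields \eqref{eq:frequency}. Finally, $\mu=\frac12(\nu^2/Q-1)$ and $\mu'=-2\mu\nu^2/Q$ are bounded by \eqref{eq:qsize}.
\end{proof}

\subsection{Carleman estimates}
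For $\tau\geq1$ put
\[
N=\tau N_+,\qquad W=re^{\tau\varphi_+},
\]
viewed as functions on $B(0,1)\setminus\{0\}$. By \eqref{eq:weightprops},
\begin{equation}\label{eq:gain}
N\geq c\tau,\qquad\delta N\geq c\max\{\tau,N^{1/2}\}.
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm. We begin with a single factor of $L$.

\begin{proposition}\label{prop:factor}
There are $C$ and $\tau_0$, depending only on $m$ and $n$, such that
\[
\|WN^{5/4}f\|+\tau^{1/2}\|Wf\|+\tau^{1/2}\|W\nabla f\|\leq C\|W(\Delta+\zeta)f\|
\]
for all $\tau\geq\tau_0$, all $\zeta\neq0$ with $|\arg\zeta|\geq\vartheta$, and all $f\in C_c^\infty(B(0,1)\setminus\{0\})$.
\end{proposition}

\begin{proof}
Expand $f$ in spherical harmonics and write each component as in \eqref{eq:separate}. In view of \eqref{eq:gain}, the bound $\nu\leq C|q|$, and $r\leq1$, it suffices to prove that
\begin{equation}\label{eq:ode}
\int\delta N\,e^{2\tau\varphi_+}\big((N+|q|)^2|g|^2+|g'|^2\big)\,ds\leq C\int e^{2\tau\varphi_+}|g''-Qg|^2\,ds
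\end{equation}
for $g\in C_c^\infty(0,\infty)$, uniformly in $\nu$ and $\zeta$.

Put $p=q-\mu$, so that $p'+p^2=Q+\mu^2-\mu'$. Define
\[
v=e^{\tau\varphi_+}g,\qquad z=e^{\tau\varphi_+}(g'-pg)=v'-(N+p)v.
\]
A direct computation gives
\begin{equation}\label{eq:factorization}
e^{\tau\varphi_+}(g''-Qg)=z'-(N-p)z+(\mu^2-\mu')v.
\end{equation}
For a smooth function $b=b_1+ib_2$ with $b_1,b_2$ real, and a test function $h$, integration by parts gives
\begin{equation}\label{eq:firstorder}
\int|h'-bh|^2=\int|h'-ib_2h|^2+\int(b_1^2+b_1')|h|^2.
\end{equation}

We apply \eqref{eq:firstorder} twice. First take $h=z$ and $b=N-p$. Then $b_1=N-\Re q+\Re\mu$, and \eqref{eq:weightprops} and Lemma \ref{lem:frequency} give
\[
b_1'\geq(\alpha+\delta)N-\alpha\Re q-C\geq\delta N+\alpha b_1-C.
\]
Thus $b_1^2+b_1'\geq\delta N-C\geq\frac12\delta N$ for large $\tau$, and
\begin{equation}\label{eq:first}
\int\delta N|z|^2\leq2\int|z'-(N-p)z|^2.
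\end{equation}

Next take $h=(\delta N)^{1/2}v$ and $b=N+p+\frac12(\log(\delta N))'$, so that $h'-bh=(\delta N)^{1/2}z$. The last term of $b$ is bounded together with its derivative. By Lemma \ref{lem:frequency}, for large $\tau$ we have $b_1\geq c(N+|q|)$ and $|b_1'|\leq C(N+|q|)$. Hence
\begin{equation}\label{eq:second}
\int\delta N(N+|q|)^2|v|^2\leq C\int\delta N|z|^2.
\end{equation}
Combine \eqref{eq:factorization}, \eqref{eq:first} and \eqref{eq:second}. The term $(\mu^2-\mu')v$ is absorbed on the left when $\tau$ is large. Since $e^{\tau\varphi_+}g'=z+pv$, we obtain \eqref{eq:ode}.
\end{proof}

\begin{corollary}\label{cor:carleman}
For $\tau\geq\tau_0$ and every $v\in H^{2m,1}$ with compact support in $(B(0,1)\setminus\{0\})\times\R$,
\begin{equation}\label{eq:carleman}
\|WN^{5/4}v\|+\tau^{m/2}\sum_{|\gamma|\leq m}\|W\partial_x^\gamma v\|\leq C\|WLv\|.
\end{equation}
\end{corollary}

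\begin{proof}
By density we may assume that $v$ is smooth. The weights do not depend on $t$, so by Plancherel's theorem it suffices to prove the estimate for $i\omega+(-\Delta)^m$, uniformly in $\omega\in\R\setminus\{0\}$. We have
\[
i\omega+(-\Delta)^m=\prod_{k=1}^m(-\Delta-\zeta_k),\qquad\zeta_k^m=-i\omega.
\]
The argument of each $\zeta_k$ is an odd multiple of $\vartheta$, so Proposition \ref{prop:factor} applies to every factor. The factors commute with $\partial_x^\gamma$. Each application of the proposition gains $\tau^{1/2}$ and removes one derivative if any is left. After $m$ applications we obtain the bound for the sum in \eqref{eq:carleman}. Using the term with $N^{5/4}$ in the first application gives the remaining bound.
\end{proof}

\subsection{Proof of the lower bound}
We will use the standard interior $L^2$ estimate for \eqref{eq:ineq}. If $J$ is a compact interval in the interior of $I$ and $\rho$ is small, then
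\begin{equation}\label{eq:interior}
\sum_{|\gamma|\leq2m}\|\partial_x^\gamma u\|_{L^2(B(x_0,\rho)\times J)}\leq C\rho^{-2m}\|u\|_{L^2(B(x_0,2\rho)\times I)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first prove a local statement.

\begin{claim}\label{claim:local}
If $B(x_0,2R)\subseteq\Omega$ and $u\not\equiv0$ on $B(x_0,R/2)\times I$, then \eqref{eq:lower} holds at $x_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:local}]
After a translation and a dilation, we may take $x_0=0$ and $R=1$. Choose $\rho_0\in(0,\frac12)$ and $J=[t_0-T,t_0+T]$ in the interior of $I$ such that $u\not\equiv0$ on $\{\rho_0<r<\frac12\}\times J$. In this proof, constants may depend on $u$, $M$, $\rho_0$ and $J$, but not on $\tau$ or $\rho$.

For $\rho<\rho_0$, let $\xi(x)$ be a cutoff function with values in $[0,1]$ which equals $1$ on $\{\rho\leq r\leq\frac34\}$ and is supported in $\{\frac\rho2\leq r\leq\frac78\}$. We choose it independent of $\rho$ for $r\geq\frac34$, and with $|\partial_x^\gamma\xi|\leq C\rho^{-|\gamma|}$ for $r\leq\rho$. In the interior of $J$ put
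\[
y(t)=\Big(1-\frac{(t-t_0)^2}{T^2}\Big)^{-8},\qquad\chi=e^{-y},
\]
and let $\chi=0$ elsewhere. Then $|\chi'|\leq Cy^{9/8}e^{-y}$. Where $y\leq2\tau\varphi_+$, this is at most $CN^{9/8}\chi$. Where $y>2\tau\varphi_+$, we have $W\leq e^{y/2}$. Therefore
\begin{equation}\label{eq:cutoff}
W|\chi'|\leq CWN^{9/8}\chi+C.
\end{equation}

Let $v=\chi\xi u$. By \eqref{eq:ineq},
\[
|Lv|\leq M\sum_{|\gamma|\leq m}|\partial_x^\gamma v|+|\chi'\xi u|
+C\chi\big(\mathbf 1_{\{3/4\leq r\leq7/8\}}+\rho^{-2m}\mathbf 1_{\{\rho/2\leq r\leq\rho\}}\big)\sum_{|\gamma|<2m}|\partial_x^\gamma u|.
\]
Insert this into \eqref{eq:carleman} and use \eqref{eq:cutoff}. For large $\tau$, the terms $MW|\partial_x^\gamma v|$ and $CWN^{9/8}|v|$ are absorbed on the left. Restricting the left-hand side to $\{\rho_0<r<\frac12\}$ and using \eqref{eq:interior}, we obtain
\[
ce^{\tau\varphi_+(\log2)}\leq Ce^{\tau\varphi_+(\log(4/3))}+C\rho^{-4m}e^{\tau\varphi_+(\log(2/\rho))}\|u\|_{L^2(B(0,2\rho)\times I)}.
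\]
Since $\varphi_+$ is strictly increasing, we can fix $\tau$, independently of $\rho$, so that the first term on the right is at most half of the left-hand side. The claim follows from $\varphi_+(\log(2/\rho))\leq C\rho^{-\alpha}$.
\end{proof}

Let $\Omega_0$ be the largest open subset of $\Omega$ such that $u=0$ on $\Omega_0\times I$. If $x_0\in\Omega_0$ and $B(x_0,2R)\subseteq\Omega$, then \eqref{eq:lower} fails at $x_0$, so Claim \ref{claim:local} gives $B(x_0,R/2)\subseteq\Omega_0$. It follows that $\Omega_0$ is closed in $\Omega$. As $\Omega$ is connected and $u\not\equiv0$, the set $\Omega_0$ is empty. Thus Claim \ref{claim:local} applies at every point of $\Omega$.
\end{proof}

\section{Solutions Vanishing Along the Time Axis}\label{sec:axis}

In this section we prove Theorem \ref{thm:axis}. It suffices to treat $n=2$, since for larger $n$ we can take $u$ and $V$ independent of $x_3,\dots,x_n$. We use the coordinates $x=e^{-s}(\cos\theta,\sin\theta)$ and the functions in \eqref{eq:weights}. Set $s_0=0$ and
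\[
\delta_j=\delta(s_j),\qquad\ell_j=\delta_j^2,\qquad s_{j+1}=s_j+\ell_j,\qquad N_j=N_-(s_j),\qquad\Gamma_j=\tfrac12N_j\delta_j^5.
\]
Then $s_j\to\infty$ and $\ell_j$ decreases to $0$. Moreover,
\begin{equation}\label{eq:scales}
\frac{\ell_{j+1}}{\ell_j}\to1,\qquad\frac{\Gamma_{j+1}}{\Gamma_j}\to1,\qquad ce^{\alpha s_j/2}\leq\Gamma_j\leq Ce^{\alpha s_j/2}.
\end{equation}
Below, constants are independent of $j$, and $o(1)$ denotes a quantity tending uniformly to zero as $j\to\infty$.

\subsection{Extremal modes}
We choose the $j$th mode so that it has frequency about $N_j$ at $s_j$ and gives equality in \eqref{eq:frequency} there. Let
\[
\varrho(\sigma)=\big(1-\cos\vartheta\,e^{i\vartheta-2\sigma}\big)^{1/2},
\]
so that $|\varrho(0)|^2=\sin\vartheta$, and define
\[
\nu_j=\Big\lfloor\frac{N_j}{\Re\varrho(0)}\Big\rfloor,\qquad\zeta_j=\nu_j^2e^{2s_j}\cos\vartheta\,e^{i\vartheta},\qquad\omega_j=-|\zeta_j|^m.
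\]
Since $m\vartheta=\pi/2$, we have $i\omega_j+\zeta_j^m=0$.

\begin{lemma}\label{lem:modes}
For large $j$ there is a solution $w_j=g_j(s)e^{i(\nu_j\theta+\omega_jt)}$ of $Lw_j=0$ on $(\R^2\setminus\{0\})\times\R$ such that, for $|s-s_j|\leq\ell_j$,
\begin{align}
\log|g_j(s)|&=-\varphi_-(s)-\Gamma_j\Big(\frac{(s-s_j)^2}{\ell_j^2}+o(1)\Big),\label{eq:profile}\\
|\partial^\gamma w_j|&\leq C_\gamma\, r^{-C_\gamma}|g_j|.\label{eq:modederivs}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:separate}, we have $Lw_j=0$ provided that $g_j''=q_j^2g_j$, where $q_j(s)=\nu_j\varrho(s-s_j)$. On $[s_j-1,s_j+1]$ we have $\Re q_j\geq c\nu_j$ and $|q_j|+|q_j'|\leq C\nu_j$. Solve the Riccati equation $p'=p^2-q_j^2$ backward from $p(s_j+1)=q_j(s_j+1)$. The difference $z=p-q_j$ satisfies $z'=2q_jz+z^2-q_j'$, and hence
\[
\tfrac12(|z|^2)'\geq2c\nu_j|z|^2-|z|^3-C\nu_j|z|.
\]
For a suitable constant $C_0$ and all large $j$, the right-hand side is positive when $|z|=C_0$. So $|z|$ cannot reach $C_0$ as $s$ decreases. Thus $p$ exists on the whole interval, and $p=q_j+O(1)$ there. Define
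\[
g_j(s)=\exp\Big(-\varphi_-(s_j)-\int_{s_j}^sp\Big).
\]
Then $g_j''=q_j^2g_j$, and we extend $g_j$ to $\R$ as a solution of this linear equation. The bound \eqref{eq:modederivs} follows from the equation and from $|g_j'|\leq C\nu_j|g_j|$, because $\nu_j$ and $|\omega_j|$ are bounded by powers of $e^{s_j}$.

We have $\Re q_j(s_j)=N_j+O(1)$, and equality holds in \eqref{eq:frequency} at $s_j$. Writing $\sigma=s-s_j$ and using \eqref{eq:weightprops}, we get
\[
\Re p=N_j\big(1+\alpha\sigma+O(\sigma^2)\big)+O(1),\qquad N_-=N_j\big(1+(\alpha-\delta_j)\sigma+O(\sigma^2)\big).
\]
Therefore
\[
\log|g_j|+\varphi_-=\int_{s_j}^s(N_--\Re p)=-\tfrac12N_j\delta_j\sigma^2+O(N_j|\sigma|^3+|\sigma|).
\]
For $|\sigma|\leq\ell_j$, the error is $O(N_j\delta_j^6+\ell_j)=o(\Gamma_j)$. This proves \eqref{eq:profile}.
\end{proof}

\subsection{Patching the modes}
By \eqref{eq:profile}, each mode dominates its neighbors near $s_j$. We cut it off where a neighbor has taken over.

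\begin{proof}[Proof of Theorem \ref{thm:axis}]
Fix a smooth function $\chi$ with values in $[0,1]$, supported in $(-\frac34,\frac34)$ and equal to $1$ on $[-\frac23,\frac23]$. Let $j_0$ be large. For $j\geq j_0$ put $\chi_j(s)=\chi((s-s_j)/\ell_j)$, except that we set $\chi_{j_0}=1$ for $s\leq s_{j_0}$. Define
\[
v=\sum_{j\geq j_0}\chi_j\Re w_j\qquad\text{on }(\R^2\setminus\{0\})\times\R.
\]
For $s\leq s_{j_0}$ we have $Lv=0$. On $[s_j,s_{j+1}]$ only the terms $j$ and $j+1$ occur. There we use the coordinate $y=(s-s_j)/\ell_j\in[0,1]$. Let $D$ be the union over $j\geq j_0$ of the regions
\[
D_j^-=\{\tfrac15<y<\tfrac25\},\qquad D_j^+=\{\tfrac35<y<\tfrac45\}.
\]
By \eqref{eq:scales}, the supports of all $\chi_j'$ lie in $D$ when $j_0$ is large. Hence so does the support of $Lv$ in $(\R^2\setminus\{0\})\times\R$. On $D$ put $\lambda=1/r$, and let $A=|g_j|$ on $D_j^-$ and $A=|g_{j+1}|$ on $D_j^+$.

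We check the hypotheses of Lemma \ref{lem:division}. On $D_j^-$ we have $\chi_j=1$, and \eqref{eq:scales} and \eqref{eq:profile} give
\[
\frac{|g_{j+1}|}{|g_j|}=\exp\big(-\Gamma_j((1-y)^2-y^2+o(1))\big)\leq e^{-\Gamma_j/10}\leq\exp(-c\lambda^{\alpha/2}).
\]
In view of \eqref{eq:modederivs}, the term $\Re w_j$ belongs to $\cT(A)$ and the term $\chi_{j+1}\Re w_{j+1}$ belongs to $\cR(A)$, uniformly in $j$. Only the second term contributes to $Lv$. Also,
\[
(\Re w_j)^2+|\nabla\Re w_j|^2\geq(\Re w_j)^2+\nu_j^{-2}(\partial_\theta\Re w_j)^2=A^2.
\]
The same argument applies on $D_j^+$ with the two modes exchanged. Thus, for large $j_0$,
\[
v\in\cT(A),\qquad Lv\in\cR(A),\qquad v^2+|\nabla v|^2\geq\tfrac14A^2\qquad\text{on }D,
\]
with constants independent of $j_0$.

Increase $j_0$ so that Lemma \ref{lem:division} applies on all of $D$. The resulting functions $\kappa$ and $V$ are supported in $\supp Lv$, and each of their derivatives is $O(r^k)$ for every $k$, uniformly in $t$. They therefore extend by zero to smooth functions on $\R^2\times\R$ with bounded derivatives. Put $u=(1+\kappa)v$, so that $Lu=Vu$ for $x\neq0$. By \eqref{eq:weightprops}, \eqref{eq:scales} and Lemma \ref{lem:modes},
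\[
|\partial^\gamma u|\leq C_\gamma\exp(-cr^{-\alpha})\qquad\text{for }0<r\leq1,
\]
uniformly in $t$. Hence $u$ extends smoothly by zero to $x=0$, and the equation holds everywhere.

On the annulus $s_j\leq s\leq s_j+\ell_j/5$ we have $u=\Re w_j$ and $g_j\neq0$. In particular $u(\cdot,t)\not\equiv0$ for every $t$, which completes the proof of (1).

Within the same annulus, $Z_t(u)$ consists of $2\nu_j$ disjoint arcs joining the two boundary circles. Their total length is at least $c\nu_je^{-s_j}\ell_j$. Consequently, for each $\rho>0$ there is $j_1$ such that
\[
\cH^1(Z_t(u)\cap B(0,\rho))\geq c\sum_{j\geq j_1}e^{(\alpha-1)s_j}\ell_j.
\]
If $m\geq3$, then $\alpha\geq1$. Since $\sum_j\ell_j=\lim_js_j=\infty$, the series diverges. This proves (2).
\end{proof}

\end{document}
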